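\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathsf E}\newcommand{\Pp}{\mathsf P}\newcommand{\Var}{\mathsf{Var}}
\newcommand{\tE}{\widetilde\E}\newcommand{\tP}{\widetilde\Pp}
\newcommand{\q}{\mathfrak q}\newcommand{\ih}{\hat\imath}\newcommand{\jh}{\hat\jmath}
\newcommand{\eps}{\epsilon}\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Tp}{\textup{(T$_+$)}}\newcommand{\Tm}{\textup{(T$_-$)}}

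\begin{document}
\title[The odometer with its additive constant]{Scaling limit of the odometer in divisible sandpiles: the additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani, Hazra and Ruszel proved that the odometer of a divisible sandpile with i.i.d.\ weights on the discrete torus converges to the bilaplacian field modulo constants. We determine when the odometer itself converges. In dimension four, after subtracting $\frac1\pi\log n-\frac3{16\pi}\log\log n$, it converges to the bilaplacian field plus a Gumbel variable shifted by the critical multiplicative chaos of that field. The weights need not be Gaussian, and each of our two moment conditions is necessary when the other holds. In dimensions at most three we give necessary and sufficient tail conditions. In dimensions five and higher no deterministic shift gives a limit, whatever the law of the weights.
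\end{abstract}
\maketitle

\section{Introduction}
The divisible sandpile of \cite{LP} is a continuous-mass relative of the model through which \cite{BTW} introduced self-organized criticality. Each vertex of a graph holds a real amount of mass. A vertex with mass above one topples: it retains mass one and shares the surplus equally among its neighbours.

We work on the discrete torus $\Z_n^d$ at critical density. The \emph{weights} $(\sigma(x))$ are i.i.d.\ with mean zero and variance one, $\bar\sigma$ is their average, and the initial masses are $1+\sigma(x)-\bar\sigma$. The \emph{odometer} $e_n(x)$ is the total mass that $x$ sends to each neighbour. By \citet[Lemma 7.1]{LMPU} it is the unique solution of
\begin{equation}\label{odo}
\Delta e_n=\bar\sigma-\sigma,\qquad \min e_n=0,\qquad\text{where }\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)).
\end{equation}
These authors predicted that $e_n$, once shifted and rescaled, tends to a bilaplacian Gaussian field. \citet[Theorems 1 and 2]{CHR} proved this in every dimension, in a Sobolev space of distributions \emph{modulo constants}.

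Passing to the quotient erases the condition $\min e_n=0$, which is the only nonlinear feature of \eqref{odo}. When $d\ge4$ it also erases the leading part of the odometer. Indeed, for Gaussian weights the spatial average $\bar e_n=n^{-d}\sum_xe_n(x)$ has mean of order $\log n$ in $d=4$ and $\sqrt{\log n}$ in $d\ge5$ \citep[Theorem 1.2]{LMPU}, while a test function of zero average sees fluctuations of order $n^{2-d/2}$. In this paper we study $e_n$ without the quotient. The main case is $d=4$, where $\bar e_n$ is the maximum of a log-correlated field that is in general not Gaussian.

\paragraph{\it Related work.} Limits modulo constants are known for heavy-tailed weights \citep{CHRb}, correlated Gaussian weights \citep{CGR} and long-range toppling \citep{CJR}. Recently \cite{BP} studied the finite-time odometer on $\Z^d$. Under an exponential moment they obtain a locally uniform limit in $d\le3$. In $d=4$ they find the logarithmic order of the mean, and convergence modulo constants at superdiffusive times.

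For Gaussian weights, convergence of the centered $\bar e_n$ in $d=4$ is a question of the type covered by the criterion of \cite{DRZ}. \cite{Sch} verified that criterion for the membrane model with zero boundary conditions, and \cite{GLZ} found the extremal process of that model. In $d=2,3$ its uniform scaling limit is due to \cite{CDH}. These results concern Gaussian fields, and the Gaussian comparison inequalities behind the four-dimensional ones are not available here. Non-Gaussian maxima have been treated for branching random walks \citep{Aid} and, by coupling to the free field, for the sine-Gordon field \citep{BH}. The role of very negative weights below resembles that of a perturbed last generation in a branching random walk \citep{GM}.

\subsection{Main results}
\paragraph{\it Notation.} Let $\T^d=\R^d/\Z^d$, and let $H^s$ be the Sobolev space with squared norm $\sum_{\nu\in\Z^d}(1+|\nu|^2)^s|\widehat f(\nu)|^2$. The \emph{bilaplacian field} $\Xi$ is the real centered Gaussian field with $\E\langle\Xi,f\rangle^2=\sum_{\nu\ne0}(2\pi|\nu|)^{-4}|\widehat f(\nu)|^2$. The field of \cite{CHR} is $4\pi^2\Xi$. Let $\Xi_n$ be the trigonometric polynomial with frequencies in $(-n/2,n/2]^d$ that equals $n^{d/2-2}(e_n(x)-\bar e_n)$ at $x/n$. For $d\ge3$, $G$ is the Green's function of $-\Delta$ on $\Z^d$. We write $t_\pm=\max(\pm t,0)$. Constants $c,C>0$ may depend on $d$ and on the law of $\sigma$.

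In $d=4$ put
\[
a_n=\frac1\pi\log n-\frac3{16\pi}\log\log n,\qquad\theta=8\pi G(0)=3.89\ldots,
\]
and let $Z$ be the critical Gaussian multiplicative chaos of $-8\pi\Xi$ (Theorem~\ref{gmc}). Consider the conditions
\[
\Tp\quad\E\big[\sigma_+^2\log(1+\sigma_+)\big]<\infty,\qquad\qquad\Tm\quad\E\big[\sigma_-e^{\theta\sigma_-}\big]<\infty .
\]

\begin{theorem}[Dimension four]\label{main}
Let $d=4$ and let $x_n$ be a site with $e_n(x_n)=0$.
\begin{enumerate}
\item[(i)] Assume \Tp{} and \Tm. There is $c_\sigma\in(0,\infty)$ such that, for every $s<0$, the triple $(\Xi_n,\bar e_n-a_n,x_n/n)$ converges in law in $H^s\times\R\times\T^4$ to $(\Xi,Y,X)$, where
\[
\Pp(Y\le t,\ X\in dx\mid\Xi)=\exp\big(-c_\sigma Z(\T^4)e^{-8\pi t}\big)\frac{Z(dx)}{Z(\T^4)}.
\]
In particular the interpolation of $e_n-a_n$ converges in law in $H^s$ to $\Xi+Y$.
\item[(ii)] If exactly one of \Tp{} and \Tm{} holds, then $(\bar e_n-a_n)_n$ is not tight.
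\end{enumerate}
\end{theorem}

Thus the law of the weights affects the limit only through a deterministic shift. In lower dimensions no centering is needed, but finite variance is enough only in $d=1$.

\begin{theorem}[Dimensions one to three]\label{low}
Let $d\le3$ and $\psi_1(t)=t^2$, $\psi_2(t)=t^2\log^2t$, $\psi_3(t)=t^6$. The multilinear interpolation of $n^{d/2-2}e_n(n\,\cdot)$ converges in law to $\Xi-\min\Xi$
\begin{enumerate}
\item[(i)] in $L^2(\T^d)$ if and only if $\psi_d(t)\Pp(\sigma<-t)\to0$ as $t\to\infty$;
\item[(ii)] in $C(\T^d)$ if and only if $\psi_d(t)\Pp(|\sigma|>t)\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dimensions five and higher]\label{high}
Let $d\ge5$. There is $c>0$ such that for all large $n$
\[
\sup_{a\in\R}\Pp\big(|\bar e_n-a|\le c(\log n)^{2/d-1}\big)\le1-c .
\]
Hence there is no deterministic sequence $(a_n')$ for which $n^{d/2-2}(e_n-a_n')$ is tight as a random distribution.
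\end{theorem}

We also record the optimal topology for the part of zero average. The range in \cite{CHR} is $s<-\max(2+d/2,d)$. The exponent below is elementary, and appears for $d\ge4$ on $\Z^d$ in \cite{BP}.

\begin{proposition}\label{sob}
For all $d\ge1$, $\Xi_n$ converges in law to $\Xi$ in $H^s$ for every $s<2-d/2$, while $\Xi\notin H^{2-d/2}$ almost surely. For piecewise constant interpolation the convergence holds if also $s<1/2$.
\end{proposition}

\begin{remark}
We do not decide whether a different centering works in $d=4$ when one of the two conditions fails, nor what happens when both fail. We do not compute $c_\sigma$, and we give no limit law for $\bar e_n$ in $d\ge5$.
\end{remark}

\paragraph{\it Outline of the article.} Section~\ref{prel} contains the background and the strategy of the main proof. Section~\ref{aux} proves ballot estimates. Theorems~\ref{main}, \ref{low} and \ref{high} are proved in Sections~\ref{pmain}, \ref{plow} and \ref{phigh}.

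\section{Preliminaries}\label{prel}
\subsection{Fourier analysis on the torus}
Throughout, $\xi=-\sigma$. Let $p_t$ be the kernel of $e^{t\Delta}$ on $\Z_n^d$ and $G_n=\int_0^\infty(p_t-n^{-d})\,dt$, so that $-\Delta G_n=\delta_0-n^{-d}$. By \eqref{odo},
\begin{equation}\label{rep}
\bar e_n-e_n=G_n*\xi,\qquad\bar e_n=\max G_n*\xi .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{sob}]
For $0\ne\nu\in(-n/2,n/2]^d$,
\[
\widehat{\Xi_n}(\nu)=\frac{n^{-d/2}}{\lambda_n(\nu)}\sum_x\sigma(x)e^{-2\pi i\nu\cdot x/n},\qquad\lambda_n(\nu)=4n^2\sum_j\sin^2\frac{\pi\nu_j}n\ge16|\nu|^2 .
\]
Finitely many coefficients converge jointly by the central limit theorem. The frequencies $|\nu|>K$ contribute at most $C\sum_{|\nu|>K}|\nu|^{2s-4}$ to the expected squared norm, and this tends to zero as $K\to\infty$. At $s=2-d/2$ the squared norm of $\Xi$ is a weighted sum of independent exponential variables whose weights have infinite sum, so it is infinite.

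The piecewise constant interpolation has coefficient $\widehat{\Xi_n}(\nu)\prod_j\operatorname{sinc}(\pi\nu_j/n+\pi m_j)$ at $\nu+nm$, and the $j$th factor is at most $C|\nu_j|/(n|m_j|)$ if $m_j\neq0$. For $s<1/2$ the terms with $m\ne0$ therefore add at most $C(|\nu|/n)^{2-2s}|\nu|^{2s}|\widehat{\Xi_n}(\nu)|^2$ to the squared norm, and the same argument applies.
\end{proof}

For $d\ge3$, discrete derivatives $\nabla^\alpha$ and $|x|_\infty\le2n/3$,
\begin{equation}\label{green}
\begin{gathered}
G(x)=c_d|x|^{2-d}+O(|x|^{-d}),\qquad|\nabla^\alpha G(x)|\le C_\alpha(1+|x|)^{2-d-|\alpha|},\\
|\nabla^\alpha(G_n-G)(x)|\le C_\alpha n^{2-d-|\alpha|}.
\end{gathered}
\end{equation}
The first two follow from \citet[Theorems 4.3.1 and 6.3.8]{LL}. For the third with $\alpha=0$ and $|x|_\infty\le3n/4$, compare the two heat kernels, using off-diagonal decay for $t\le n^2$ and the spectral gap for $t\ge n^2$. The case $\alpha\ne0$ follows from interior estimates, since $\Delta(G_n-G)=n^{-d}$. By compactness and convergence of Fourier coefficients, $n^{d-2}(G_n-G)(n\,\cdot)$ converges together with its rescaled differences to $G_\T-c_d|\cdot|^{2-d}$, where $G_\T$ is the Green's function of $\T^d$.

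In $d=4$ put $k=8\pi G$. As $c_4=1/(4\pi^2)$, we obtain for some $c',c_*\in\R$
\begin{equation}\label{var}
\sum_{|x|_\infty\le R}k(x)^2=8\log R+c'+o(1),\qquad\sum_x(8\pi G_n(x))^2=8\log n+c_*+o(1).
\end{equation}
Also $k(0)=\theta$, and $0<k(y)<\theta/4$ for $y\ne0$, because simple random walk on $\Z^4$ has return probability $0.193\ldots$

\subsection{White noise and critical chaos}
Let $U$ be a union of boundedly many axis-parallel rectangles, with diameter $r$. Put $\|\xi\|_U=r^{-d/2}\max_{\mathsf R}|\sum_{U\cap\mathsf R}\xi|$, the maximum being over rectangles. Summation by parts gives
\begin{equation}\label{parts}
\Big|\sum_Uf\xi\Big|\le Cr^{d/2}\|\xi\|_U\max_{\alpha\in\{0,1\}^d}r^{|\alpha|}\sup_U|\nabla^\alpha f| .
\end{equation}
For independent centered variables and $p>1$, Doob's inequality in each coordinate gives $\E\|\xi\|_U^p\le C_p\E|r^{-d/2}\sum_U\xi|^p$. The sums $n^{-d/2}\sum_{n\mathsf R}\xi$ converge in law, uniformly over rectangles $\mathsf R\subset\T^d$, to $W(\mathsf R)$ for a white noise $W$ \citep{Wi}. We define $\|W\|_U$ analogously and realize $\Xi=-G_\T*W$.

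In $d=4$ the field $\Phi=-8\pi\Xi$ has covariance $8\log(1/|x-y|)$ plus a smooth function near the diagonal. Let $\Phi_\eps$ be its convolution with a smooth radial mollifier of radius $\eps$. We use the following result of \cite{DRSV} and \cite{JSW}; see also \citet[Section 2]{Pow} and \cite{Lac}.

\begin{theorem}\label{gmc}
As $\eps\to0$, the measure $e^{\Phi_\eps-\E\Phi_\eps^2/2}dx$ tends to zero, and $(\E\Phi_\eps^2-\Phi_\eps)e^{\Phi_\eps-\E\Phi_\eps^2/2}dx$ converges weakly in probability to a measure $Z$ with $0<Z(\T^4)<\infty$ almost surely.
\end{theorem}

By stationarity $Z$ almost surely gives no mass to the boundary of a fixed cube.

\paragraph{\it Planting.} Let $E_1,\dots,E_J$ be independent events of probability $p$. To \emph{plant} one of them is to pass to $\Pp^*=J^{-1}\sum_j\Pp(\,\cdot\mid E_j)$. The density of $\Pp^*$ is a binomial variable divided by its mean, so
\begin{equation}\label{plant}
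\Pp^*(F)^2\le\big(1+(Jp)^{-1}\big)\Pp(F)\qquad\text{for every event }F.
\end{equation}

\subsection{Strategy of the proof of Theorem~\ref{main}}
The contributions to $k*\xi(x)$ from dyadic annuli around $x$ are independent. Under exponential tilting they form a random walk whose steps are close to Gaussian. We use this walk to find the upper tail of the maximum in a small cube, and then resample one cube at a time to obtain a differential equation for $\Pp(Y\le t\mid W)$.

The use of barriers and tail asymptotics comes from \cite{Bra}, \cite{Aid} and \cite{BDZ}. The decomposition into annuli is modelled on \cite{BL}, the treatment of curved barriers on \cite{Nov}, and the resampling on the method of \cite{Chen}. In place of Gaussian comparison we use that the field produced by distant weights is harmonic.

\section{Auxiliary results}\label{aux}
For $0\le i\le N$ write $\ih=\min(i,N-i)$. We fix $c_0\in(0,1)$, on which constants may depend.

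\begin{lemma}\label{bridge}
Let $\mathsf B$ be a Brownian bridge from $a$ to $b$ on $[0,T]$, let $f(t)=(1+t(T-t)/T)^{1/3}-1$, and let $0<\lambda\le1$.
\begin{enumerate}
\item[(i)] If $a,b>0$, then $\Pp(\mathsf B\ge\lambda f)\ge e^{-C\lambda}(1-e^{-2ab/T})$.
\item[(ii)] If $0=t_0<\dots<t_N=T$ have gaps in $[c_0,1/c_0]$, then
\[
\Pp\big(\mathsf B(t_i)\ge-\ih^{1/10}\text{ for }0<i<N\big)\le2e^{C\lambda}(a_++C_\lambda)(b_++C_\lambda)/T .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By monotonicity we may assume $a,b>0$. The function $f$ is concave, vanishes at the endpoints, and satisfies $\int f'^2+\int|f''|(1+\sqrt{t(T-t)/T})\,dt\le C$. Let $l$ be linear from $a$ to $b$ and put $J=\int|f''|(\mathsf B-l)$. By the Cameron--Martin formula,
\[
\Pp(\mathsf B\ge\mp\lambda f)=\E\big[e^{\pm\lambda J-\frac{\lambda^2}2\int f'^2};\mathsf B\ge0\big].
\]
The event $\{\mathsf B\ge0\}$ has probability $1-e^{-2ab/T}$. Given it, $\mathsf B$ is the modulus of a three-dimensional Brownian bridge from a point of norm $a$ to a random point of norm $b$. Hence $J\le J'=\int|f''||\mathsf B'|$, where $\mathsf B'$ is a three-dimensional bridge from $0$ to $0$. Jensen's inequality gives $\E e^{J'}\le C$. A second application gives (i), and also $\Pp(\mathsf B\ge-\lambda f)\le2e^{C\lambda}ab/T$.

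Given the values $\mathsf B(t_i)$, the deviations from linear interpolation are independent bridges of bounded length. With probability at least $e^{-\lambda}$, the $i$th stays above $-C_\lambda-\ih^{1/10}$ for every $i$. Together with the event in (ii), this implies $\mathsf B\ge-\lambda f-C_\lambda$ with a larger $C_\lambda$. This proves (ii).
\end{proof}

Let $K\ge1$. A \emph{$K$-walk} of length $N$ is a process $w_i=\mathsf d_i+\sum_{j\le i}(\gamma_j+\delta_j)$, $0\le i\le N$, with the following properties.
\begin{itemize}
\item The variables $\gamma_j,\delta_j$ and a majorant $\bar\delta_j\ge|\delta_j|$ are measurable for a $\sigma$-field $\mathcal S_j$, called the $j$th step. The steps are independent, and $\cF_i$ is generated by the first $i$.
\item $\gamma_j$ is centered Gaussian with variance in $[c_0,1/c_0]$. We put $t_i=\sum_{j\le i}\Var\gamma_j$.
\item $\mathsf d_i$ is deterministic, $\mathsf d_0=0$, and $|\mathsf d_i-\rho t_i|\le K$ for some $|\rho|\le KN^{-2/3}$.
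\item $\sum_{j\ge I}\E\bar\delta_j\le K/I$ for all $I\ge1$.
\end{itemize}
Any stretch of consecutive steps forms a $2K$-walk. Since $\Pp(\sum_{j>T/2}\bar\delta_j>1)\le2K/T$, conditioning on the first $\lfloor T/2\rfloor$ steps gives
\begin{equation}\label{conc}
\sup_v\Pp(w_T\in[v,v+1])\le CKT^{-1/2}.
\end{equation}
Let $\cB_I(a)=\{a+w_i\ge-\ih^{1/10}\text{ for }1\le i\le I\}$ and $\cB(a)=\cB_{N-1}(a)$. When $T$ steps are removed at one end, the remaining walk satisfies its own barrier condition with $a$ increased by $T^{1/10}$.

\begin{lemma}\label{upper}
For a $K$-walk and $a,b\in\R$,
\[
\Pp\big(\cB(a),\ a+w_N\in[b,b+1]\big)\le CK^C(1+a_+)(1+b_+)N^{-3/2}.
\]
\end{lemma}
\begin{proof}
On $\{\sum\bar\delta_j\le C\}$ the walk is within $CK$ of a Brownian motion with drift $\rho$ observed at the times $t_i$. The endpoint of the latter has density at most $CN^{-1/2}$, and given the endpoint it is a Brownian bridge. So Lemma~\ref{bridge}(ii) gives the bound on this event.

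We may assume $N\ge2$. Let $T_*$ be the largest power of two not exceeding $N/2$. The event $\{\sum_{j>T_*}\bar\delta_j>1\}$ has probability at most $4K/N$ and is independent of $w_{T_*}$. By \eqref{conc} it contributes at most $CK^2N^{-3/2}$.

For $T=1,2,4,\dots,T_*$ let $F_T=\{\sum_{T/2<j\le T}\bar\delta_j>T^{-1/10}\}$, so that $\Pp(F_T)\le2KT^{-9/10}$. Apply H\"older's inequality to the Gaussian part of $w_T$, and use the independence of $F_T$ from the steps $j\le T/2$. This gives
\begin{equation}\label{block}
T^{1/10}\,\E\big[T^{1/10}+|w_T|;F_T\big]\le CKT^{1/10}\big(T^{1/2}\Pp(F_T)^{9/10}+T^{-1}\big)\le CK^2T^{-1/5}.
\end{equation}
In the remaining case, let $T$ be the largest index for which $F_T$ occurs. Then $\sum_{j>T}\bar\delta_j\le C$. Condition on $\cF_T$ and apply the first paragraph to the later steps. The contribution is at most $CK^C(1+a_+)(1+b_+)N^{-3/2}$ times \eqref{block}, which is summable over $T$.
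\end{proof}

Now fix $K$ and a function $\omega(I)\to0$. Consider $K$-walks with $\E\delta_j^2\le K$ and $\sum_{j\ge I}\E\bar\delta_j\le\omega(I)/I$. For $a\in\R$ and $b\ge1$ define
\[
u=a+w_N-b,\qquad\q(E)=\sqrt{\pi/2}\;t_N^{3/2}\,b^{-1}\,\E\big[e^{-u};u>0,\ \cB(a),\ E\big].
\]
By Lemma~\ref{upper},
\begin{equation}\label{mass}
\q(u>L)\le C(1+a_+)(1+L)e^{-L}\qquad(L\ge0).
\end{equation}
Put $\kappa_i=(\ih+b\mathbf 1_{i>N/2})^{1/10}$. Let $E_i$ be events depending on steps $i-1,i,i+1$, with $\Pp(E_i)\le K\kappa_i^{-50}$ for $i\ge K$. The \emph{regular event} is
\[
\cR_I=\Big\{\sum_{j>I}\bar\delta_j<1\Big\}\cap\bigcap_{i=I}^N\Big(E_i^c\cap\Big\{a+w_i\ge\ih^{1/6}+\frac iNb^{3/4}+2^{-i}a_+\Big\}\Big).
\]

\begin{lemma}\label{asym}
Let $\eta>0$. Let $I$ be a sufficiently large power of two, let $b\ge b_0(\eta,I)$, and let $N$ be large in terms of $\eta$, $I$ and an upper bound for $|a|+b$. Then $\q(\cR_I^c)\le\eta(1+a_+)$, and for every $\cF_I$-measurable $\Gamma\in[0,\infty]$,
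\[
\big|\q(u\le\Gamma)-\E[(1-e^{-\Gamma})(a+w_I)_+;\cB_I(a)]\big|\le\eta(1+a_+).
\]
\end{lemma}
\begin{proof}
Here $o(1)$ refers to the limits $N\to\infty$, $b\to\infty$, $I\to\infty$ in this order, and \emph{negligible} means $o(1)(1+a_+)$.

\emph{Step 1: exceptional events.} Let $1\le T\le3N/4$. Suppose that $E$ depends on the first $T$ steps and $E'$ on the last $T$. Lemma~\ref{upper}, applied to the other steps, gives
\begin{align}
\q(E)&\le C(1+T^{1/10}/b)\,\E\big[(a+w_T)_++T^{1/10};E\big],\label{first}\\
\q(E')&\le C(1+a_+)T^{1/10}\,\E\big[|w_N-w_{N-T}|+T^{1/10};E'\big].\notag
\end{align}
Any $T$ consecutive increments of $w$ have a sum of $L^2$ norm at most $CT$. By Cauchy--Schwarz,
\[
\sum_{i\ge I}\q(E_i)\le C(1+a_+)\Big(\sum_{i\ge I}i^{1.1-2.5}+\sum_{j\ge0}(j+2)^{1.1}(j+b)^{-2.5}\Big),
\]
which is negligible. So is $\sum_{T>I}\q(F_T)$, by \eqref{block} and \eqref{first}. By \eqref{conc},
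\[
\q\Big(\sum_{j>T_*}\bar\delta_j>I^{-1/10}\Big)\le CI^{1/10}\omega(T_*+1)\to0 .
\]
Thus $\sum_{j>I}\bar\delta_j\le CI^{-1/10}$ off a negligible event.

Put $a'=a+w_I$ and $\tau=I^{1/5}+2^{-I/2}a_+$. On $\cB_I(a)$ we have $a'\ge-I^{1/10}$. By \eqref{first} and \eqref{conc}, both $\q(a'<\tau)$ and $\E[a'_+;a'<\tau]$ are at most $C\tau\min(1,\tau I^{-1/2})$, which is negligible.

\emph{Step 2: the Gaussian part.} Let $w'$ be obtained by deleting $\delta_j$ for $j>I$. Step 1 applies to $w'$ as well, with the same majorants, and off the exceptional event $\max_i|w_i-w_i'|=o(1)$. Condition on $\cF_I$ with $a'\ge\tau$, and put $T=t_N-t_I$. The variable $a+w_N'-b$ is Gaussian. Its density is at most $(2\pi T)^{-1/2}$, and is asymptotic to this on compact sets because $\rho T=o(\sqrt T)$. Given that it equals $v$, the path $a+w_i'$ is within $CK$ of $\mathsf B(t_i-t_I)$, where $\mathsf B$ is a bridge from $a'$ to $b+v$.

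Since $I^{1/10}=o(\min(a',b))$, Lemma~\ref{bridge}(ii) shows that this path stays above $-\ih^{1/10}-1$ with probability at most $(2+o(1))a'(b+v)/T$. Conversely, let $l$ be linear from $a'$ to $b$ and fix $\lambda>0$. Using $l\ge I^{1/5}$ and $a'\ge2^{-I/2}a_+$, we eventually have
\[
\ih^{1/6}+\frac iNb^{3/4}+2^{-i}a_++CK\le\lambda(f+l)(t_i-t_I)\qquad(I\le i\le N).
\]
So by Lemma~\ref{bridge}(i) the path satisfies the inequalities in $\cR_I$, with margin one, with probability at least $(2-o(1))a'(b+v)/T$. This holds uniformly for bounded $a'$ and $v$, which suffices because $w_I$ is bounded in $L^2$.

Integrate against $e^{-v}dv$. Up to negligible terms, both $\q(u\le\Gamma)$ and $\q(u\le\Gamma,\cR_I)$ equal $\E[(1-e^{-\Gamma}+o(1))a'_+;\cB_I(a)]$. Taking $\Gamma=\infty$ and using \eqref{mass} gives $\E[a'_+;\cB_I(a)]\le C(1+a_+)$. Both claims follow.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pmain}
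Let $d=4$ and $m_r=8\log r-\frac32\log\log r$, so that $m_n=8\pi a_n$. For finite $U\subset\Z^4$ put
\[
\vp^U(x)=\sum_{y\in U}k(x-y)\xi(y).
\]
Cubes are half-open and are identified with their lattice points. The concentric dilate of $Q$ by $\lambda$ is $\lambda Q$. Below, $Q$ has large side $r$, and $N=\lfloor\log_2r\rfloor-2$ and $\mu=m_r/N$. Then
\[
\mu=8\log2-\frac{3\log N}{2N}+O(1/N).
\]
For the sharpness statement we work under two assumptions, both of which follow from \Tm{} (for (D), see \eqref{tail}):
\begin{enumerate}
\item[(H)] $\E e^{t\xi}<\infty$ for $0\le t<\theta/2$;
\item[(D)] $\Pp(\max_Q\vp^{3Q}>m_r+z)\le Ce^{-cz}$ for all $z\ge0$ and all large cubes $Q$.
\end{enumerate}

\subsection{The tilted walk}
A dyadic cube of level $i$ is a set $2^i(y+[0,1)^4)$ with $y\in\Z^4$. Let $B_j\subset\dots\subset B_{N-1}$ be dyadic cubes of levels $j,\dots,N-1$ that meet $Q$, and let $x\in3B_j$. Put $U_i=5B_i\subset2Q$ for $j\le i<N$, put $U_N=3Q$, and let $A_i=U_i\setminus U_{i-1}$. When $j=0$ we take $x\in Q\cap B_0$ and redefine $U_0=\{x\}$. Then $|A_i|\asymp16^i$ and $|y-x|\asymp2^i$ for $y\in A_i$. Define
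\[
\cZ=\E e^{\vp^{U_N\setminus U_j}(x)},\qquad d\tP=\cZ^{-1}e^{\vp^{U_N\setminus U_j}(x)}d\Pp,\qquad w_i=\vp^{U_{j+i}\setminus U_j}(x)-i\mu .
\]
The weights remain independent under $\tP$. Finally let
\[
\varepsilon_i=4^{-i}+\E[\xi_-^2\min(1,4^{-i}\xi_-)],\qquad\Sigma_j=\sum_{i=j+1}^N\varepsilon_i,\qquad\mathsf v(x)=\Var\vp^{3Q}(x).
\]
The sequence $\varepsilon_i$ decreases to zero, and it is summable exactly when \Tp{} holds. Also $\mathsf v(x)=8\log r+O(1)$ on $Q$.

\begin{lemma}\label{walk}
Assume \textup{(H)}. Under $\tP$, on an enlarged space, $w$ is a $C(1+\Sigma_j)$-walk of length $N-j$, and $\cZ\le C16^{N-j}e^{-c\Sigma_j}$. If \Tp{} holds and $j=0$, then the walk satisfies the assumptions of Lemma~\ref{asym}, and
\[
t_N\sim8\log r,\qquad\cZ\sim c_1e^{\mathsf v(x)/2},\qquad\tP\big(\|\xi\|_{A_i}>t,\ \bar\delta_i<1\big)\le Ct^{-50}
\]
uniformly in $x\in Q$, for some $c_1>0$.
\end{lemma}
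\begin{proof}
We index steps by their annuli. Let $\Lambda(t)=\log\E e^{t\xi}$. For $y\in A_i$ the number $t=k(x-y)$ is less than $\theta/4$ and of order $4^{-i}$. Use Taylor's formula and (H) for $\xi_+$. For $\xi_-$ use $1-v+v^2/2-e^{-v}\asymp v^2\min(1,v)$ and $e^{-v}-1+v\le\min(v,v^2)$ for $v\ge0$. This gives
\begin{gather*}
-Ct^2\varepsilon_i\le\Lambda(t)-t^2/2\le t^2(C4^{-i}-c\varepsilon_i),\qquad|\Lambda'(t)-t|\le Ct\varepsilon_i,\\
\big|\widetilde\Var(\xi(y)\mathbf 1_{|\xi(y)|\le4^i})-1\big|\le C\varepsilon_i .
\end{gather*}
By \eqref{var}, the sum of $k(x-y)^2$ over $U_i\setminus U_j$ is $8(i-j)\log2+O(1)$. The statements about $\cZ$ follow.

Split $\vp^{A_i}(x)-\tE\vp^{A_i}(x)$ into two centered sums, according to whether $|\xi(y)|\le4^i$. A sum of independent centered variables can be coupled to a Gaussian of equal variance, with $L^1$ error at most the sum of the third absolute moments divided by the variance \citep{Gol}. Apply this to the first sum to obtain $\gamma_i$. For the boundedly many $i$ at which the variance may be small, take instead an independent standard Gaussian. Let $\delta_i$ be the whole remainder, and put $\bar\delta_i=|\delta_i|+\mathbf 1\{\max_{A_i}|\xi|>4^i\}$. Then $\tE\delta_i^2\le C$ and
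\[
\tE\bar\delta_i\le C4^{-i}+C\,\E\big[\xi_-^2\min(4^{-i}\xi_-,4^i/\xi_-)\big],\qquad\text{so}\qquad\sum_{i\ge j+I}\tE\bar\delta_i\le C\varepsilon_{j+I}\le C\Sigma_j/I .
\]
Under \Tp{} we have $I\varepsilon_I\to0$. Both the Gaussian variance and the tilted mean accumulated over $U_i\setminus U_j$ are $8(i-j)\log2+O(1+\Sigma_j)$. So the drift condition holds with $\rho=1-\mu/(8\log2)$.

Finally, the truncated weights have tilted means $O(4^{-i})$. The maximal inequality after \eqref{parts} and Rosenthal's inequality then bound every moment of their norm on $A_i$, uniformly in $i$.
\end{proof}

\subsection{A barrier}
For $g\colon2Q\to[0,\infty)$ put $\|g\|_*=r^{-4}\sum_{2Q}(1+g)e^{-g}$. A dyadic cube $B$ of level $j\in[1,N-1]$ that meets $Q$ \emph{overshoots} $g$ if
\[
\max_{2B}\big(\vp^{3Q\setminus5B}-g\big)>(N-j)\mu+\jh^{1/10}.
\]

\begin{lemma}\label{barrier}
Assume \textup{(H)}, $g\ge0$ and $|\Delta g|\le r^{-2}$. The probability that some cube overshoots $g$ is at most $C\|g\|_*$.
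\end{lemma}
\begin{proof}
Take an overshooting cube $B=B_j$ of maximal level, and put $h_i=\vp^{3Q\setminus U_i}-g-(N-i)\mu$. Since $3B\subset2B_i$ for $i>j$, maximality gives $h_i\le\ih^{1/10}$ on $3B$ for $j<i<N$. Let $F_x$ be the event that these inequalities hold at $x$.

On $5B$, the function $h_j$ becomes subharmonic after adding a quadratic with values in $[0,1]$. Positive parts of subharmonic functions are subharmonic. The mean value inequality \citep[a consequence of Lemma 6.3.7]{LL} therefore gives
\[
1\le C16^{-j}\sum_{x\in3B}\big(h_j(x)-\jh^{1/10}+2\big)_+\mathbf 1_{F_x}.
\]
Put $N'=N-j$. We have $h_{j+i}(x)=h_j(x)-w_i$ and $w_{N'}=g(x)+h_j(x)$. So whenever the summand is positive, the walk $w$ of length $N'$ satisfies $\cB(2)$. Change measure to $\tP$ and apply Lemmas~\ref{walk} and \ref{upper} on each unit interval of values of $h_j(x)$. The expectation of the summand is at most
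\[
C\cZ e^{-N'\mu}(1+\Sigma_j)^C\big(1+g(x)+\jh^{1/10}\big)e^{-g(x)-\jh^{1/10}}N'^{-3/2}.
\]
As $N^{N'/N}\le CN'$, we have $\cZ e^{-N'\mu}\le C16^{-N'}e^{-c\Sigma_j}N'^{3/2}$. At each level a point lies in boundedly many cubes $3B$. Summing over $x$, $B$ and $j$ proves the lemma.
\end{proof}

Fix $\beta\ge0$. For $x\in Q$ use the walk with $j=0$, conditionally on $\xi(x)=\zeta$, and take
\[
a=\theta\zeta+\beta,\qquad b=g(x)+\beta\ge1,\qquad\text{so that}\qquad u=\vp^{3Q}(x)-m_r-g(x).
\]
Call $x$ \emph{high} if $u>0$, and \emph{marked} if moreover $\cB(a)$ holds. If no cube overshoots $g+\beta$, then every high point is marked. Let $\q_\zeta$ be the measure $\q$ for this walk under $\tP$. Changing measure,
\begin{equation}\label{one}
\Pp(x\text{ marked},E)=\mathsf p_x\int e^{\theta\zeta}\q_\zeta(E)\,\Pp(\xi\in d\zeta),\qquad\mathsf p_x=\sqrt{2/\pi}\;t_N^{-3/2}\,b\,\cZ e^{-m_r-g(x)}.
\end{equation}
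Under \Tm, Lemmas~\ref{upper} and \ref{walk} yield
\[
\Pp(x\text{ marked})\le C(1+\beta)(1+\Sigma_0)^Ce^{-c\Sigma_0}r^{-4}be^{-g(x)}.
\]
Take $g$ constant and $\beta=0$. With Lemma~\ref{barrier} we get
\begin{equation}\label{tail}
\Pp\big(\max_Q\vp^{3Q}>m_r+z\big)\le C(1+z_+)e^{-z}\qquad(z\in\R).
\end{equation}
If \Tp{} fails, then $\Sigma_0\to\infty$. Taking $g$ to be any constant and letting $r\to\infty$, then $\beta\to\infty$, shows that
\begin{equation}\label{fail}
\text{if \Tm{} holds and \Tp{} fails, then }\max_Q\vp^{3Q}-m_r\to-\infty\text{ in probability}.
\end{equation}

\subsection{The tail of the maximum in a cube}
Say that $g$ has \emph{height} $z$ if $|g-z|+r|\nabla g|\le z^{2/3}$ and $|\Delta g|\le r^{-2}$ on $2Q$. A high point $x$ is \emph{$R$-isolated} if every high point of $Q$ lies within distance $R$ of $x$.

\begin{lemma}\label{iso}
Assume \Tp, \textup{(H)} and \textup{(D)}. For $\beta\ge0$ and $\eta>0$ there are $R$ and $z_0$ with the following property. If $g$ has height $z\ge z_0$, and $r$ is large in terms of an upper bound for $z+|\zeta|$, then
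\[
\q_\zeta(x\text{ is not $R$-isolated})\le\eta(1+a_+)\qquad\text{for all }x\in Q.
\]
\end{lemma}
\begin{proof}
Let $A_i^+=A_{i-1}\cup A_i\cup A_{i+1}$, with $A_{N+1}=\emptyset$, and put
\[
E_i=\Big\{\max_{Q\cap A_i}\vp^{A_i^+}>i\mu+\kappa_i\Big\}\cup\big\{\|\xi\|_{A_i}>\kappa_i,\ \bar\delta_i<1\big\}.
\]
Choose a cube $Q'\supset A_i^+$ of side $C2^i$. Under $\Pp$ the field $\vp^{3Q'\setminus A_i^+}$ is independent of $\vp^{A_i^+}$, and it has bounded variance on $Q\cap A_i$. So at the maximizer of $\vp^{A_i^+}$ it exceeds $-C$ with conditional probability at least $1/2$. Since $m_{C2^i}\le i\mu+C$, assumption (D) bounds the probability of the first event by $Ce^{-c\kappa_i}$. The density of $\tP$ restricted to $A_i^+$ is bounded in $L^2$, so such a bound also holds under $\tP$. With Lemma~\ref{walk} we get $\tP(E_i)\le C\kappa_i^{-50}$.

Choose $I$ by Lemma~\ref{asym}, and work on $\cR_I$, where $\|\xi\|_{A_j}\le\kappa_j$ for $j>I$. Let $y\in Q\cap A_i$ with $i\ge I+2$, and put $i'=\min(i+1,N)$. By \eqref{green} and \eqref{parts},
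\[
|\vp^{A_j}(y)-\vp^{A_j}(x)|\le C2^{i-j}\kappa_j\quad(j\ge i+2),\qquad|\vp^{A_j}(y)|\le C4^{j-i}\kappa_j\quad(I<j\le i-2).
\]
Also $|g(x)-g(y)|\le C2^{i-N}b^{2/3}$, and
\[
\vp^{3Q\setminus U_{i'}}(x)=m_r+g(x)+u+\beta-i'\mu-(a+w_{i'}).
\]
Put $S=\sum_{U_I\setminus\{x\}}|\xi|$. Adding these estimates,
\[
\vp^{3Q}(y)-m_r-g(y)\le u+\beta-(a+w_{i'})+C\Big(1+\ih^{1/10}+\frac iNb^{2/3}\Big)+C4^{-i}(a_++S).
\]
Suppose $u\le L$ and $S\le L$. By the lower bound on $a+w_{i'}$ in $\cR_I$, the right side is negative for all $i\ge i_0(\beta,L)$ once $b$ is large. Then $x$ is $C2^{i_0}$-isolated. By \eqref{mass} and \eqref{first}, $\q_\zeta(u>L\text{ or }S>L)\le\eta(1+a_+)$ for $L$ large.
\end{proof}

We note a lower bound under the same assumptions. Lemma~\ref{asym} with $\Gamma=\infty$ shows that $\q_\zeta$ has mass at least $a/2$ when $a$ exceeds a constant $a_0$. Lemma~\ref{iso} then gives $\q_\zeta(x\text{ is $R$-isolated})\ge a/4$. There are at most $(2R+1)^4$ isolated high points. So \eqref{one}, with $g\equiv z\ge z_0$, gives for every $a_1$
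\begin{equation}\label{lower}
\liminf_{r\to\infty}\Pp\big(\max_Q\vp^{3Q}>m_r+z\big)\ge cR^{-4}ze^{-z}\,\E\big[(\theta\xi+\beta)e^{\theta\xi};a_0\le\theta\xi+\beta\le a_1\big].
\end{equation}
Here $R$ and $z_0$ do not depend on $a_1$.

\begin{proposition}\label{sharp}
Assume \Tp{} and \Tm. There is $c_2\in(0,\infty)$ with the following property. Let $\eta>0$, let $g$ have height $z\ge z_0(\eta)$, and let $r$ be large in terms of $\eta$ and an upper bound for $z$. If $S$ is a union of some of the $5^4$ subcubes of $Q$ of side $r/5$, then
\[
\Big|\Pp(S\text{ contains a high point})-c_2\,z\,r^{-8}\sum_{x\in S}e^{\mathsf v(x)/2-g(x)}\Big|\le\eta\|g\|_* .
\]
\end{proposition}
\begin{proof}
Choose $\beta$ so that a cube overshoots $g+\beta$ with probability at most $\eta\|g\|_*$. By Lemma~\ref{walk},
\[
\mathsf p_x=(c_3+o(1))(g(x)+\beta)r^{-8}e^{\mathsf v(x)/2-g(x)}
\]
for a constant $c_3>0$. By \Tm{} we can integrate errors of size $1+a_+$ in \eqref{one}, and dominated convergence deals with large $|\zeta|$. So we can choose $R$ such that the expected number of marked points that are not $R$-isolated is at most $\eta\|g\|_*$.

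Let $S^\circ$ be the set of points of $S$ at distance more than $R$ from $S^c$. Let $\mathcal E_x$ be the event that $x$ is marked and no lexicographically earlier point within distance $R$ is high. If no cube overshoots, the first high point of $S$ lies in $S\setminus S^\circ$ or satisfies $\mathcal E_x$. If two events $\mathcal E_x$ occur, neither point is isolated. The expected number of marked points in $S\setminus S^\circ$ tends to zero as $r\to\infty$. Hence the probability in the statement is within $3\eta\|g\|_*$ of $\sum_{x\in S^\circ}\Pp(\mathcal E_x)$.

Take a new $I$, much larger than $R$. Let $\Gamma$ be the positive part of the minimum of $\vp^{U_I}(x)-\vp^{U_I}(y)$ over the earlier points $y$ within distance $R$. On $\cR_I$, the function $\vp^{3Q\setminus U_I}-g$ varies over this neighbourhood by at most
\[
CR\sum_{j>I}2^{-j}\kappa_j+CRz/r\le CR2^{-I/2}=:\eta'.
\]
So on $\cR_I$, for a marked point, $\mathcal E_x$ lies between $\{u\le(\Gamma-\eta')_+\}$ and $\{u\le\Gamma+\eta'\}$. By Lemma~\ref{asym}, $\q_\zeta(\mathcal E_x)$ equals
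\[
\tE\big[(1-e^{-\Gamma})(a+w_I)_+;\cB_I(a)\big]
\]
up to an arbitrarily small multiple of $1+a_+$. This expression depends only on $\beta,R,I,\zeta,\mu$ and on $x$ modulo $2^I$. It converges as $r\to\infty$, because $\mu$ tends to $8\log2$ from below.

Integrate over $\zeta$ and average over $x$ modulo $2^I$, noting that $\mathsf p_x$ is asymptotically constant on that scale. We obtain the stated estimate with error $5\eta\|g\|_*$ and with a constant $c_2(\eta)$ independent of $g,z,r$ and $S$. Taking $g\equiv z$ and $S=Q$ shows that $|c_2(\eta)-c_2(\eta'')|\le C(\eta+\eta'')$. So $c_2(\eta)$ has a finite limit as $\eta\to0$. The limit is positive by \eqref{lower} with $\beta$ and $a_1$ large.
\end{proof}

\subsection{From cubes to the torus: proof of (i)}\label{torus}
Let $\vp_n=8\pi G_n*\xi$. For a finite union $S$ of dyadic cubes of $\T^4$, put $M_n(S)=\max_{nS}\vp_n-m_n$. By \eqref{rep}, $M_n(\T^4)=8\pi(\bar e_n-a_n)$. Let $\vp_n^S$ be the part of $\vp_n$ due to the weights in $nS$, and let $\Phi^S=8\pi G_\T*(\mathbf 1_SW)$.

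By \eqref{green} and \eqref{parts}, $\vp_n^S(n\,\cdot)$ and its rescaled gradient converge to $\Phi^S$ and its gradient, jointly with the noise and uniformly at positive distance from $S$. For a cube $Q$ of side $r\le n/8$ they also give
\begin{equation}\label{corr}
\max_{x\in Q}\Big|\sum_{y\in3Q}(8\pi G_n-k)(x-y)\xi(y)\Big|\le C(r/n)^2\|\xi\|_{3Q}.
\end{equation}
Cover the torus by cubes of side $n/8$. By \eqref{tail} and \eqref{fail}, \Tm{} implies that $M_n(\T^4)$ is bounded above in probability, and that it tends to $-\infty$ if \Tp{} fails. This proves half of (ii). We now assume both conditions.

\paragraph{\it Subsequential limits.} Let $\eps=2^{-\ell}$. The letters $B,B'$ denote dyadic cubes of $\T^4$ of side $\eps$, and $x_B$ is the centre of $B$. Put $B^*=15B$ and $B^\dagger=DB$, where $D=2\ell^2+1$. Pass to a subsequence along which the noise converges jointly with all the following variables, taken in $[-\infty,\infty]$:
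\[
M_n(S)\to M(S),\qquad\max_{nB}\vp^{3nB}-m_{n\eps}\to V_B,\qquad\max_{n(B^\dagger)^c}\vp_n^{(B^*)^c}-m_n\to M^B .
\]
Here $nB$ denotes the image of $B$ under $x\mapsto nx$. Put $M=M(\T^4)<\infty$. Independence passes to the limit. The bound \eqref{tail} holds for $V_B$, and \eqref{corr} gives
\begin{equation}\label{MV}
M(B)\le V_B-8\log(1/\eps)+\sup_B\Phi^{(3B)^c}+C\eps^2\|W\|_{3B}.
\end{equation}
Let $\cF_B$ be generated by $M^B$ and by $W$ outside $B^*$. From now on $o(1)$ refers to $\ell\to\infty$, and $h,h_1,h_2$ are fixed real numbers. Define
\begin{gather*}
H_B=\Phi^{(B^*)^c},\qquad z_B=8\log(1/\eps)-H_B(x_B),\qquad\hat z_B=8\log(1/\eps)-\Phi^{(2B^\dagger)^c}(x_B),\\
Z_\eps(dx)=\big(1+|\E\Phi_\eps^2-\Phi_\eps(x)|\big)e^{\Phi_\eps(x)-\E\Phi_\eps^2/2}dx .
\end{gather*}
Then $\E Z_\eps(\T^4)\le C\ell^{1/2}$. We measure roughness near $B$ by
\begin{align*}
\cN_B'&=\sup_{10B}\big(|H_B-H_B(x_B)|+\eps|\nabla H_B|\big)+|W((B^*)^c)|,\\
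\cN_B&=\cN_B'+|z_B-\hat z_B|+\|W\|_{B^*}+\sup_{B^\dagger}|\Phi_\eps-H_B(x_B)|\\
&\qquad+\max_{B'\subset B^\dagger}\Big(\sup_{B'}|\Phi^{(3B')^c}-H_B(x_B)|+\|W\|_{3B'}\Big).
\end{align*}
The cube $B$ is \emph{good} on the event $\cG_B=\{\ell^{1/5}\le z_B\le\ell,\ \cN_B\le z_B^{3/5}\}$. Define $\cG_B'\supset\cG_B$ in the same way with $\cN_B'$ in place of $\cN_B$. Then $\cG'_B\in\cF_B$.

\paragraph{\it Step 1: only good cubes matter.} We claim that
\begin{gather}
\sum_B\Pp\big(z_B\ge\ell^{1/5},\ \cN_B>z_B^{3/5}\big)+\sum_B\E\big[Z_\eps(10B);\cG_B'\setminus\cG_B\big]\to0,\label{g1}\\
\Pp\big(M(B)>h\text{ for some $B$ that is not good}\big)\to0,\label{g2}\\
\sum_{B\text{ not good}}Z_\eps(B)\to0\quad\text{and}\quad Z_\eps\to Z\quad\text{in probability}.\label{g3}
\end{gather}
Let $\Pp_B$ be the law of $W$ tilted by $e^{H_B(x_B)}$. Since $\Var H_B(x_B)=8\log(1/\eps)+O(1)$, any translation-invariant family $Y_B\ge0$ of functions of $W$ satisfies $\sum_B\E Y_B\le C\E_B[e^{z_B}Y_B]$. Under $\Pp_B$, the variable $z_B$ is Gaussian with mean $O(1)$ and variance of order $\ell$.

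Each term of $\cN_B$ is the supremum of a Gaussian process whose variance, and whose mean under $\Pp_B$, are $O(\log\ell)$. The supremum is over at most $C\ell^8$ cubes of side comparable to $\eps$. On each of these, after rescaling, the process is uniformly $\frac12$-H\"older in $L^2$. The Dudley and Borell inequalities give
\[
\Pp_B(\cN_B>t)\le e^{-ct^2/\log\ell}\qquad(t\ge C\log\ell).
\]
In the same way $O_B=\sup_B|\Phi^{(3B)^c}-H_B(x_B)|$ and $O_B'=\sup_B|\Phi_\eps-H_B(x_B)|$ have Gaussian tails under $\Pp_B$, uniformly in $\ell$.

The first sum in \eqref{g1} is at most $C\sum_{j\ge\ell^{1/5}-1}\exp(j-cj^{6/5}/\log\ell)$. For the second, $Z_\eps(10B)\le C\ell e^{-z_B+2\cN_B}$ on $\cG'_B$, so it is at most $C\ell\,\E_B[e^{2\cN_B};\cN_B>\ell^{3/25}]$. Both bounds tend to zero.

Split according to unit intervals of $z_B$ and use Cauchy--Schwarz. This gives
\[
\sum_B\Pp(z_B\le O_B'+C)\le C\ell^{-1/4}.
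\]
So with probability tending to one, all $z_B$ are positive and $\Phi_\eps<\E\Phi_\eps^2$ everywhere. Theorem~\ref{gmc} then gives $Z_\eps\to Z$.

It remains to treat the cubes with $z_B\in J=[0,\ell^{1/5}]\cup[\ell,\infty)$. With probability tending to one, the last term of \eqref{MV} is at most $1$ for all $B$. The variable $V_B$ is independent of $(z_B,O_B)$. So by \eqref{tail}, the contributions of these cubes to \eqref{g2} and \eqref{g3} are controlled by
\[
C\,\E_B\big[(1+z_B)e^{O_B+2O_B'};z_B\in J\big].
\]
By H\"older's inequality this is at most $C\ell^{1/5}(\ell^{1/5-1/2})^{9/10}+o(1)$, which tends to zero.

\paragraph{\it Step 2: one cube given its exterior.} Put $c_\sigma=c_2e^{c_*/2}$. Let $S\subset5B$ be a union of dyadic cubes of side $\eps$. We claim that, uniformly on $\cG_B'$,
\begin{equation}\label{cond}
\Pp(M(S)>h\mid\cF_B)=c_\sigma e^{-h}\,\E[Z_\eps(S)\mid\cF_B]+o(1)\,\E[Z_\eps(10B)\mid\cF_B].
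\end{equation}
Before letting $n\to\infty$, condition on the weights outside $nB^*$. Apply Proposition~\ref{sharp} with $Q=n(5B)$, $r=5n\eps$ and $g=m_n-m_r+h-\vp_n^{(B^*)^c}$. On $2Q$, $\Delta g$ is a constant of modulus $8\pi n^{-4}|\sum_{n(B^*)^c}\xi|$. So the inequalities defining $\cG_B'$ ensure that $g$ has height $z_B+O(1)$ for large $n$.

By \eqref{green} and \eqref{var}, $\mathsf v(x)+\Var\vp_n^{(B^*)^c}(x)=8\log n+c_*+O(\eps^2)$ for large $n$. As $n\to\infty$, the main term of the proposition therefore becomes
\[
(1+o(1))\,c_\sigma e^{-h}z_B\int_Se^{H_B-\Var H_B/2}dx .
\]
The quantity $\|g\|_*$ becomes comparable to the same expression over $10B$, which is at least $e^{-2\ell}$. The error \eqref{corr} is independent of the exterior, and in the limit it exceeds $\eps$ with probability at most $e^{-c/\eps^2}$. So it can be absorbed by replacing $h$ with $h\pm2\eps$.

Finally, $\Delta H_B$ is a constant multiple of $W((B^*)^c)$ on $B^*$. By the mean value property, on $10B$ the field $\Phi_\eps$ equals $H_B+O(\eps^2|W((B^*)^c)|)$ plus a centered Gaussian of bounded variance that is independent of $\cF_B$. Hence on $\cG'_B$
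\[
\E[Z_\eps(dx)\mid\cF_B]=(1+o(1))z_Be^{H_B-\Var H_B/2}dx\quad\text{on }10B .
\]
This proves \eqref{cond}.

\paragraph{\it Step 3: removing one cube.} Let $F=\phi(Z_\eps(\T^4))F_0(W)$. Here $\phi\ge0$ is Lipschitz with compact support, and $F_0\ge0$ is a bounded Lipschitz function of finitely many smooth averages of $W$. Let $F^B$ be the same functional of $\mathbf 1_{(B^*)^c}W$, with the normalization $\E\Phi_\eps^2$ unchanged. Then $F^B$ is $\cF_B$-measurable.

By the continuum form of \eqref{parts}, deleting the noise in $B^*$ changes $\Phi_\eps$ by at most $C\cN_B$ everywhere. Outside $B^\dagger$ it changes $\Phi_\eps$ and $\Phi$ by at most $CD^{-2}\cN_B$. On $\cG_B$, therefore, the density of $Z_\eps$ outside $B^\dagger$ changes by a factor $1+O(\ell^{-3})$, and the mass of $B^\dagger$ is at most $CD^4e^{-z_B/3}$ before and after. So
\begin{equation}\label{stable}
|F-F^B|\le C\ell^{-3},\qquad M^B-C\ell^{-3}\le M((B^\dagger)^c)\le M^B+C\ell^{-3}\qquad\text{on }\cG_B .
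\end{equation}
Since $FZ_\eps(\T^4)$ is bounded, \eqref{g1}, \eqref{cond} and \eqref{stable} give
\begin{equation}\label{sums}
\sum_B\Pp(\cG_B',\ M(B)>h)\le C\ell^{1/2},\qquad\sum_B\E[F^BZ_\eps(10B);\cG_B']\le C .
\end{equation}

\paragraph{\it Step 4: nearby high cubes are rare.} The main term of \eqref{cond} is additive in $S$. Apply it to $B$, $5B\setminus B$ and $5B$, and use inclusion--exclusion and \eqref{sums}. We get
\begin{equation}\label{d1}
\sum_B\E\big[F^B;\cG_B',\ M(B)>h,\ M(5B\setminus B)>h\big]\to0 .
\end{equation}
Next suppose that $\cG_B$ holds and $\hat z_B\in[j,j+1)$, so that $j\ge\ell^{1/5}/2$. Then $Z_\eps(B)\le e^{-0.8j}$. By \eqref{MV}, $M(B')>h$ for a cube $B'\subset B^\dagger$ implies $V_{B'}\ge0.9j$, which has probability at most $e^{-0.8j}$. The variable $\hat z_B$ is independent of these $V_{B'}$, and $\Pp(\hat z_B<j+1)\le C\eps^4e^j$ by Chernoff's bound. Moreover $\hat z_B,V_B,V_{B'}$ are independent when $B'\not\subset5B$. Hence
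\begin{multline}\label{d2}
\sum_B\Big(\Pp\big(\cG_B,\ M(B)>h,\ M(B^\dagger\setminus5B)>h\big)+\E\big[Z_\eps(B);\cG_B,\ M(B^\dagger)>h\big]\Big)\\
\le CD^4\sum_{j\ge\ell^{1/5}/2}e^{-0.6j}\to0 .
\end{multline}

\paragraph{\it Step 5: the differential equation.} Fix a finite union $S$ of dyadic cubes, and fix $h_1<h_2$ and $\delta>0$. Put $\varpi=c_\sigma(e^{-h_1}-e^{-h_2})$ and
\begin{align*}
\mathsf S(h)&=\sum_{B\subset S}\E\big[F^B;\cG_B',\ M^B\le h,\ h_1<M(B)\le h_2\big],\\
\mathsf T(h)&=\sum_{B\subset S}\E\big[F^BZ_\eps(B);\cG_B',\ M^B\le h\big].
\end{align*}
By \eqref{cond} and \eqref{sums}, $\mathsf S(h)=\varpi\mathsf T(h)+o(1)$. By \eqref{g1}, \eqref{stable} and \eqref{sums}, in both sums we may replace $\cG_B'$ by $\cG_B$ and $F^B$ by $F$, at cost $o(1)$. Then \eqref{g3}, \eqref{stable} and \eqref{d2} give
\[
\E[FZ_\eps(S);M\le h-\delta]-o(1)\le\mathsf T(h)\le\E[FZ_\eps(S);M\le h+\delta]+o(1).
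\]
By \eqref{g2} and \eqref{stable},
\[
\E[F;h_1<M(S),\ M\le h_2]\le\mathsf S(h_2+\delta)+o(1).
\]
In $\mathsf S(h_1-\delta)$ we may also impose $M(B^\dagger\setminus B)\le h_1$, by \eqref{d1} and \eqref{d2}. The resulting events imply $M(B^c)\le h_1<M(B)\le h_2$, so they are disjoint. Thus
\[
\mathsf S(h_1-\delta)\le\E[F;M(S^c)\le h_1<M(S)\le h_2]+o(1).
\]
Let $\ell\to\infty$, using bounded convergence for $F$ and $FZ_\eps(S)$, and then let $\delta\to0$. Put $\Psi(h)=\Pp(M\le h\mid W)$. As $\phi$ and $F_0$ are arbitrary, almost surely for all rational $h_1<h_2$,
\begin{align}
\Pp(h_1<M(S),\ M\le h_2\mid W)&\le\varpi Z(S)\Psi(h_2),\notag\\
\Pp(M(S^c)\le h_1<M(S)\le h_2\mid W)&\ge\varpi Z(S)\Psi(h_1-).\label{ode}
\end{align}
Take $S=\T^4$. Then $\Psi$ is locally Lipschitz and $\Psi'(h)=c_\sigma Z(\T^4)e^{-h}\Psi(h)$. Since $M<\infty$, we have $\Psi(+\infty)=1$, so
\[
\Psi(h)=\exp\big(-c_\sigma Z(\T^4)e^{-h}\big).
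\]
In particular $M>-\infty$ almost surely. Summing \eqref{ode} over fine partitions of an interval $J$ gives
\[
\Pp(M(S)>M(S^c),\ M\in J\mid W)\ge\frac{Z(S)}{Z(\T^4)}\,\Pp(M\in J\mid W).
\]
The same holds for $S^c$. So both inequalities are equalities, and ties have probability zero. The zeros of $e_n$ are the maximizers of $\vp_n$. We have thus identified every subsequential limit, with $Y=M/8\pi$. Together with Proposition~\ref{sob}, this proves (i). \qed

\subsection{Sharpness: proof of (ii)}
It remains to show that \Tp{} and the tightness of $M_n(\T^4)$ imply \Tm. We first derive (H) and (D) from tightness.

Let $\eta>0$ and $\zeta_n=(8+\eta)\theta^{-1}\log n$. Suppose that $n^4\Pp(\xi>\zeta_n)\ge1$ for infinitely many $n$, and plant a weight larger than $\zeta_n$. At the planted site, the other weights contribute a centered variable of variance $O(\log n)$ to $\vp_n$. So $\Pp^*(\max\vp_n>8\log n)\to1$. By \eqref{plant} this contradicts tightness. Hence $\Pp(\xi>\zeta_n)<n^{-4}$ for all large $n$, which gives (H).

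Now let $p=\Pp(\max_Q\vp^{3Q}>m_r+z)>0$. Choose $n\asymp rp^{-1/4}$, with $n\ge12r$, so that the torus contains at least $1/p$ disjoint lattice translates of $3Q$. Plant this event in one of them, and consider $\vp_n$ at the maximizer of the local field. The exterior weights contribute a centered variable of variance at most $C\log(n/r)$. The error \eqref{corr} has second moment at most $C(r/n)^4/p\le C$ under $\Pp^*$. So
\[
\max\vp_n\ge m_r+z-C\log(n/r)
\]
with $\Pp^*$-probability at least $1/2$, and hence with $\Pp$-probability at least $1/8$. Tightness and $m_n-m_r\le8\log(n/r)$ force $z\le C+C\log(1/p)$. This is (D).

We may therefore use \eqref{lower}, with $\beta=0$ and a fixed $z$. Its left side is at most one. Letting $a_1\to\infty$ gives $\E[\xi_+e^{\theta\xi}]<\infty$, which is \Tm. \qed

\section{Proof of Theorem~\ref{low}}\label{plow}
Let $X_n=n^{d/2-2}G_n*\xi$ and $X_n^\eps=p_{\eps n^2}*X_n$. The rescaled odometer is $\max X_n-X_n$. The Fourier coefficients in the proof of Proposition~\ref{sob} show two things. First, $X_n^\eps$ converges in law to $-e^{\eps\Delta}\Xi$ in the uniform norm. Second, $\sup_n\E|X_n(x)-X_n^\eps(x)|^2\to0$ as $\eps\to0$. Recall also that $\Xi$ is continuous for $d\le3$.

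Put $L_n=n,\ \log n,\ 1$ for $d=1,2,3$ respectively, and $b_n=n^{2-d/2}/L_n$. Then $G_n(0)\asymp L_n$ and $\psi_d(b_n)\asymp n^d$.

\paragraph{\it Sufficiency.} Assume $\psi_d(t)\Pp(\xi>t)\to0$. We claim that
\begin{equation}\label{oneside}
\lim_{\eps\to0}\limsup_{n\to\infty}\Pp\big(\max(X_n-X_n^\eps)>\eta\big)=0\qquad\text{for all }\eta>0.
\end{equation}
Since $\max X_n^\eps\le\max X_n$, this gives the convergence in (i). Applying it also to $-\xi$ gives the convergence in (ii).

With probability tending to one, $\max\xi\le b_n$. As $X_n$ is unchanged by adding a constant to the weights, we may replace $\xi$ by $\xi'=\min(\xi,b_n)-\E\min(\xi,b_n)$. The function $\psi_d$ is regularly varying with index less than $8$, so $n^d\E(\xi_+')^8=o(b_n^8)$.

Write $\xi'=(\xi'_+-\E\xi'_+)-(\xi'_--\E\xi'_-)$. For the first part use Rosenthal's inequality. For the second use $\E e^{-\lambda(\xi'_--\E\xi'_-)}\le e^{\lambda^2/2}$ for $\lambda\ge0$. This gives
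\[
\|(p_t*\xi')_+(x)\|_{L^8}\le C\|p_t\|_{\ell^2}+C\|p_t\|_{\ell^8}\|\xi'_+\|_{L^8}.
\]
By Jensen's inequality, $\max(p_{2t}*\xi')_+^8\le\|p_t\|_\infty\sum_x(p_t*\xi')_+^8(x)$. Also $\|p_t\|_\infty\le C(1+t)^{-d/2}$ for $t\le n^2$. Hence
\[
\|\max(p_{2t}*\xi')_+\|_{L^8}\le Cn^{d/8}(1+t)^{-5d/16}+o(b_n)(1+t)^{-d/2}.
\]
Now $X_n-X_n^\eps=n^{d/2-2}\int_0^{\eps n^2}(p_t*\xi'-\bar{\xi'})\,dt$, where $\bar{\xi'}$ is the spatial average. Integrating the last bound gives
\[
\E\max(X_n-X_n^\eps)_+\le C\eps^{1-5d/16}+C\eps+o(1).
\]
As $5d/16<1$, this proves \eqref{oneside}.

\paragraph{\it Necessity.} Suppose that the convergence in (i) holds. Then $\max X_n$ converges to $-\min\Xi$ jointly with the Fourier coefficients. So $\max X_n-\max X_n^\eps\to0$ in probability as $n\to\infty$ and then $\eps\to0$.

If the tail condition fails, then $n^d\Pp(\xi>b_n)\ge c$ along a subsequence. Plant a weight larger than $b_n$ by redrawing the weight at a uniform site $x$. This raises $X_n(x)$ by at least a constant $c'>0$, with probability tending to one. It changes $X_n^\eps$ by $o(1)$ in probability, because $n^{-d/2}\max|\xi|\to0$ in probability under $\Pp$, and hence under $\Pp^*$ by \eqref{plant}.

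Before the redrawing, $X_n(x)>\max X_n^\eps-c'/2$ with probability bounded below as $n\to\infty$ and $\eps\to0$, by the continuity of $\Xi$. So $\max X_n-\max X_n^\eps>c'/4$ with $\Pp^*$-probability bounded below. By \eqref{plant} the same holds under $\Pp$, a contradiction.

Under the convergence in (ii), $\min X_n$ converges jointly as well, and the argument applies to $-\xi$ too. \qed

\section{Proof of Theorem~\ref{high}}\label{phigh}
Choose $\zeta_0<\zeta_1$ with $p_0=\Pp(\xi\le\zeta_0)>0$ and $p_1=\Pp(\xi\ge\zeta_1)>0$. Let $r=\lceil(K\log n)^{1/d}\rceil$. Let $E_0$ be the event that every $\ell^\infty$-ball of radius $r$ contains at least $p_0r^d$ sites with $\xi\le\zeta_0$. For $K$ large, Chernoff's bound gives $\Pp(E_0)\to1$. By \eqref{green} there are constants $c',\lambda>0$ such that, for large $n$,
\[
G_n(x)\ge2c'r^{2-d}\quad(|x|_\infty\le r),\qquad G_n(x)\le c'r^{2-d}\quad(|x|_\infty>\lambda r).
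\]
Put $\delta=c'(\zeta_1-\zeta_0)r^{2-d}/2$ and $E=E_0\cap\{|\bar e_n-a|\le\delta\}$. Let $F_y$ be the event that $\bar e_n>a+\delta$ and that all maximizers of $G_n*\xi$ lie within $\ell^\infty$-distance $\lambda r$ of $y$.

On $E$ there are at least $p_0r^d$ sites $y$ with $\xi(y)\le\zeta_0$ within distance $r$ of a maximizer. Resample the weight at such a site. With probability $p_1$ the new value is at least $\zeta_1$. In that case the value at the old maximizer rises by at least $4\delta$, and by at least twice as much as at any point farther than $\lambda r$ from $y$. So the new configuration lies in $F_y$. Resampling one fixed site preserves the law, and at most $Cr^d$ of the events $F_y$ can occur together. Therefore
\[
p_0p_1r^d\,\Pp(E)\le\sum_y\Pp(F_y)\le Cr^d\,\Pp(\bar e_n>a+\delta)\le Cr^d(1-\Pp(E)).
\]
Thus $\Pp(E)\le1-c$ uniformly in $a$, and $\delta\asymp(\log n)^{2/d-1}$. The last assertion follows by testing against the constant function, since $n^{2-d/2}=o(\delta)$. \qed

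\begin{thebibliography}{99}
\bibitem[A\"{\i}d\'ekon(2013)]{Aid} E. A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41, 2013.
\bibitem[Bak et al.(1987)]{BTW} P. Bak, C. Tang and K. Wiesenfeld. Self-organized criticality: an explanation of the $1/f$ noise. \emph{Phys. Rev. Lett.} 59, 1987.
\bibitem[Bauerschmidt and Hofstetter(2022)]{BH} R. Bauerschmidt and M. Hofstetter. Maximum and coupling of the sine-Gordon field. \emph{Ann. Probab.} 50, 2022.
\bibitem[Biskup and Louidor(2018)]{BL} M. Biskup and O. Louidor. Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field. \emph{Adv. Math.} 330, 2018.
\bibitem[Bou-Rabee and Panagiotis(2026)]{BP} A. Bou-Rabee and C. Panagiotis. Quantitative explosion and percolation of the divisible sandpile. arXiv:2609.02829.
\bibitem[Bramson(1983)]{Bra} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44, 1983.
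\bibitem[Bramson et al.(2016)]{BDZ} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem[Chen(1975)]{Chen} L. H. Y. Chen. Poisson approximation for dependent trials. \emph{Ann. Probab.} 3, 1975.
\bibitem[Chiarini et al.(2021)]{CJR} L. Chiarini, M. Jara and W. M. Ruszel. Constructing fractional Gaussian fields from long-range divisible sandpiles on the torus. \emph{Stochastic Process. Appl.} 140, 2021.
\bibitem[Cipriani et al.(2018a)]{CHR} A. Cipriani, R. S. Hazra and W. M. Ruszel. Scaling limit of the odometer in divisible sandpiles. \emph{Probab. Theory Related Fields} 172, 2018. arXiv:1604.03754.
\bibitem[Cipriani et al.(2018b)]{CHRb} A. Cipriani, R. S. Hazra and W. M. Ruszel. The divisible sandpile with heavy-tailed variables. \emph{Stochastic Process. Appl.} 128, 2018.
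\bibitem[Cipriani et al.(2019)]{CDH} A. Cipriani, B. Dan and R. S. Hazra. The scaling limit of the membrane model. \emph{Ann. Probab.} 47, 2019.
\bibitem[Cipriani et al.(2020)]{CGR} A. Cipriani, J. de Graaff and W. M. Ruszel. Scaling limits in divisible sandpiles: a Fourier multiplier approach. \emph{J. Theoret. Probab.} 33, 2020.
\bibitem[Ding et al.(2017)]{DRZ} J. Ding, R. Roy and O. Zeitouni. Convergence of the centered maximum of log-correlated Gaussian fields. \emph{Ann. Probab.} 45, 2017.
\bibitem[Duplantier et al.(2014)]{DRSV} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42, 2014.
\bibitem[Ge et al.(2025)]{GLZ} H. Ge, X. Li and J. Zhao. Full extremal process in four-dimensional membrane model. arXiv:2507.19554.
\bibitem[Ghosh and Mallein(2024)]{GM} P. P. Ghosh and B. Mallein. Extremal process of last progeny modified branching random walks. arXiv:2405.11609.
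\bibitem[Goldstein(2010)]{Gol} L. Goldstein. Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} 38, 2010.
\bibitem[Junnila et al.(2019)]{JSW} J. Junnila, E. Saksman and C. Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29, 2019.
\bibitem[Lacoin(2024)]{Lac} H. Lacoin. Critical Gaussian multiplicative chaos revisited. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.
\bibitem[Lawler and Limic(2010)]{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem[Levine and Peres(2009)]{LP} L. Levine and Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30, 2009.
\bibitem[Levine et al.(2016)]{LMPU} L. Levine, M. Murugan, Y. Peres and B. E. Ugurcan. The divisible sandpile at critical density. \emph{Ann. Henri Poincar\'e} 17, 2016.
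\bibitem[Novikov(1981)]{Nov} A. A. Novikov. On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary. \emph{Math. USSR-Sb.} 38, 1981.
\bibitem[Powell(2020)]{Pow} E. Powell. Critical Gaussian multiplicative chaos: a review. arXiv:2006.13767.
\bibitem[Schweiger(2020)]{Sch} F. Schweiger. The maximum of the four-dimensional membrane model. \emph{Ann. Probab.} 48, 2020.
\bibitem[Wichura(1969)]{Wi} M. J. Wichura. Inequalities with applications to the weak convergence of random processes with multi-dimensional time parameters. \emph{Ann. Math. Statist.} 40, 1969.
\end{thebibliography}
\end{document}
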